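\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pr}[1]{|#1\rangle\langle #1|}

\title[The closure of time-harmonic media]{Non-local $\delta$-interactions and the closure of time-harmonic media}
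\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all macroscopic responses of three-dimensional electromagnetic, elastic, and acoustic media at a fixed frequency, which answers a question of Milton and Seppecher. Reciprocity and passivity turn out to be the only constraints. Every response that obeys them, however non-local, is a limit of responses of finitely many homogeneous isotropic balls. For Maxwell's equations, non-magnetic dielectric balls suffice. We also find the norm closure of the set of scattering matrices.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Omega\subset\R^3$ be a non-empty bounded connected open set and let $k>0$ be a fixed frequency. We study the outgoing $\C^N$-valued solutions of
\begin{equation}\label{eq:main}
(\LL-V)u=f,
\end{equation}
where $V$ is a scalar function supported in $\Omega$ and $\LL$ is one of the operators
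\begin{align*}
&\text{(M)} & \LL&=\curl\curl-k^2, & N&=3,\\
&\text{(E)} & \LL&=\curl\curl-\beta^2\nabla\dv-k^2\quad(\beta>1), & N&=3,\\
&\text{(A)} & \LL&=-\Delta-k^2, & N&=1.
\end{align*}
These are the equations of Maxwell, of elastodynamics, and of acoustics, with $1+k^{-2}V$ being the permittivity, the mass density, and the squared refractive index, respectively. If $G$ denotes the outgoing inverse of $\LL$, then
\begin{equation}\label{eq:Green}
u=Gf+GT_VGf,
\end{equation}
where the \emph{response} $T_V$ sends an incident field to the current $Vu$ that it induces. When $V$ has a fine structure of high contrast, $T_V$ may be close to operators that correspond to no differential equation at all. The problem is to describe all such limits.

We will prove that an operator supported in $\overline\Omega$ is a limit of responses $T_V$ if and only if it is reciprocal and passive, see Theorem \ref{theo:main}. The approximating media consist of finitely many homogeneous balls with $\Re V>0$, and they may be taken lossless if the limit is lossless. The fields converge as distributions. For limits that are bounded in $L^2$, they also converge strongly outside sets of vanishing volume (Theorem \ref{theo:hidden}). Moreover, every reciprocal unitary operator that differs from the identity by a compact one is a norm limit of scattering matrices of lossless media contained in $\Omega$, no matter how small $\Omega$ is (Theorem \ref{theo:scat}).

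In statics, the corresponding closure problem was solved by Camar-Eddine and Seppecher for conductivity \cite{CS02} and for elasticity \cite{CS03}. Milton and Seppecher \cite[Sect. 1]{MS08} proposed to characterize the macroscopic electrodynamic, acoustic, and elastodynamic behaviour at a fixed real frequency. They solved the analogous problem for discrete networks; see also \cite{GMO11} and, for idealized electromagnetic circuits, \cite{MS10}. In the continuum, many particular limits have been derived. They include artificial magnetism \cite{BBF17}, a negative index \cite{LS16}, non-local laws and large classes of permittivity tensors \cite{BB12}, and approximate cloaks \cite{GKLU}. In dimension one, prescribed scattering data at one frequency were realized by complex potentials in \cite{Mo14}. We are not aware of a published description of all limits for any of the three equations above.

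Our starting point is an idea of Heriban and Tu\v{s}ek \cite{HT}. For the Dirac operator, they replaced multiplication by a surface distribution $\delta_\Sigma$ with projections such as $\pr{F\delta_\Sigma}$. An interaction of this kind has finite rank. Hence Krein's formula involves only a matrix, and a limit can be identified by following finitely many vectors and matrix entries. They used this to obtain singular non-local interactions from regular non-local potentials. We work with the interactions
\begin{equation}\label{eq:formal}
t\,\pr{g},\qquad g=\sum_y p_y\delta_y,
\end{equation}
and go in the opposite direction, building an arbitrary non-local medium from them. The main new step is to show that \eqref{eq:formal} is itself a limit of \emph{local} media. To this end we connect the points $y$ by chains of resonant multipoles. Neighbours in a chain interact so strongly that they are forced to oscillate together, while smooth fields do not see the chain at all. The general plan of passing through a network with hidden nodes is taken from \cite{CS02,CS03,MS08}, and chains of coupled resonators are familiar in optics \cite{YXLS}.

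Section \ref{sec:prelim} fixes the notation and collects facts about the free operators and about clusters of balls. In Section \ref{sec:nonlocal}, we realize finite sums of the interactions \eqref{eq:formal} by such clusters. The closure theorems are stated and proved in Section \ref{sec:approx}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
We write $(g,u)$ for the bilinear pairing of a $\C^N$-valued distribution with a function. For a fixed $s\geq5$, we put $\HH:=H^s(\R^3;\C^N)$ and $\HH':=H^{-s}(\R^3;\C^N)$. The latter space contains the derivatives of $\delta_y$ up to the third order. Unless specified otherwise, $\|g\|$ is the norm in $\HH'$ and $\|K\|$ is the norm of an operator $K:\HH\to\HH'$. We call $K$ \emph{symmetric} if $(Ku,v)=(Kv,u)$. For a real $g\in\HH'$, we define $\pr{g}u:=(g,u)g$. If $Ku$ depends only on the values of $u$ near a compact set, then we apply $K$ to any function that is smooth there, after a cut-off.

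The set of all finite sums $\sum p_y\delta_y$ with $y\in\Omega$ and $p_y\in\R^N$ is denoted by $\mathcal D_\Omega$. For a unit vector $e\in\R^3$, we put $d_{y,e}:=e\delta_y$ if $N=3$ and $d_{y,e}:=\delta_y$ if $N=1$. The letters $c,C$ stand for positive constants.

\subsection{Free operators}
Let $\Phi_k(x):=\ee^{ik|x|}/(4\pi|x|)$. In the cases (M), (E), and (A), the operator $G$ is the convolution with
\[
\Phi_kI+k^{-2}\nabla\nabla^T\Phi_k,\qquad \Phi_kI+k^{-2}\nabla\nabla^T(\Phi_k-\Phi_{k/\beta}),\qquad\text{and}\qquad\Phi_k,
\]
respectively. This kernel is even, its values are symmetric matrices, and $G$ is bounded in $L^2$ over any bounded set. We split the kernel into its real and imaginary parts, $G=\Gamma+iS$.

The imaginary part is smooth. In fact, $S(x)=\int\ee^{i\xi\cdot x}\dd\mu(\xi)$ with an even, real, non-negative matrix measure $\mu$. Up to positive factors, $\mu$ is the surface measure on $|\xi|=k$, multiplied for $N=3$ by the projection on $\xi^\perp$. In the case (E), one adds the surface measure on $|\xi|=k/\beta$ multiplied by the projection on $\xi$. For a compactly supported distribution $J$ with the Fourier transform $\hat J(\xi)=\int\ee^{-i\xi\cdot x}J(x)\dd x$, we get
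\begin{equation}\label{eq:Spos}
(J,S\bar J)=\|\hat J\|^2_{L^2(\mu)}.
\end{equation}

The real part obeys $\Gamma(re)=r^{-\nu}\Theta(r,e)$ for $r>0$ and $|e|=1$, where $\Theta$ is smooth up to $r=0$. Here $\nu=3$ for (M) and $\nu=1$ otherwise. For (A), $\Theta(0,e)=1/(4\pi)$. For $N=3$, the matrix $\Theta(r,e)$ has an eigenvalue $\theta_\parallel(r)$ on $e$ and an eigenvalue $\theta_\perp(r)$ on $e^\perp$. At $r=0$, they equal $(2\pi k^2)^{-1}$ and $-(4\pi k^2)^{-1}$ for (M), and $1/(4\pi)$ and $(1+\beta^{-2})/(8\pi)$ for (E). In both cases,
\begin{equation}\label{eq:theta}
\theta_\parallel(0)>|\theta_\perp(0)|.
\end{equation}
Put $\psi(r):=(d_{0,e},\Gamma d_{re,e})$. This is $r^{-\nu}$ times a smooth function that is positive at zero. Therefore, there is $r_0\in(0,1)$ such that
\begin{equation}\label{eq:psi}
\psi^{(2n)}(r)\geq c\,r^{-1-2n}\qquad(0<r\leq r_0,\ n=0,1,2).
\end{equation}

In the case (M), we have $\Gamma\curl=\curl(\Re\Phi_k)*$, and so
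\begin{equation}\label{eq:magn}
(\curl(p\delta_y),\Gamma\curl(q\delta_z))=k^2\,p\cdot\Gamma(y-z)q\qquad(y\neq z).
\end{equation}
We will also use that $Q:=-\nabla\dv\Phi_0*$ is the orthogonal projection on the gradients in $L^2(\R^3;\C^3)$.

\subsection{Clusters of balls}
A \emph{cluster in} an open set $U$ is a function $V=\sum v_j1_{B_j}$, where the $B_j\subset U$ are finitely many pairwise disjoint closed balls, $\Re v_j>0$, and $\Im v_j\geq0$. It is \emph{lossless} if all $v_j$ are real.

\begin{lemma}\label{lem:wellposed}
For every cluster $V$, the operator $V^{-1}-G$ is invertible in $L^2(\supp V;\C^N)$, and $V^{-1}-\Gamma$ is Fredholm with index zero.
\end{lemma}
\begin{proof}
Up to a compact term, both operators equal $V^{-1}$ in the cases (E) and (A), and the compression of $V^{-1}+k^{-2}Q$ in the case (M). Since $\Re V^{-1}\geq c$, they are Fredholm with index zero.

Let $J=Vu$ with $u=GJ$. Then $0\leq\Im(J,\bar u)=-(J,S\bar J)$. By \eqref{eq:Spos}, the far field of $u$ vanishes; in the case (E), this holds for both the shear and the pressure part. Rellich's lemma \cite{CK} and analyticity give $u=0$ outside the balls. Thus $u1_{B_j}$ is a compactly supported solution of $(\LL-v_j)w=0$ in $\R^3$. The determinant of the symbol of $\LL-v_j$ is a non-zero polynomial, so the Fourier transform yields $u=0$.
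\end{proof}

The response in \eqref{eq:Green} is $T_V:=(V^{-1}-G)^{-1}$. We call $V$ \emph{regular} if $V^{-1}-\Gamma$ is injective, and then $K_V:=(V^{-1}-\Gamma)^{-1}$ is the usual \emph{reactance operator}. After restriction to $\supp V$ and extension by zero, both become symmetric operators from $\HH$ to $\HH'$. The current $J=T_Vu$ solves $J=V(u+iSJ+\Gamma J)$, that is,
\begin{equation}\label{eq:TK}
J=K_V(u+iSJ).
\end{equation}

\subsection{The Newton operator on the ball}\label{sec:Newton}
Let $N_0$ be the convolution with $\Phi_0$ in the scalar space $L^2(\mathbb B)$, where $\mathbb B$ is the unit ball. Its eigenfunctions are $\mathrm j_\ell(\kappa r)Y_\ell$ with the eigenvalues $\kappa^{-2}$, where $\mathrm j_\ell$ is the spherical Bessel function and $Y_\ell$ is a spherical harmonic. Matching with $r^{-\ell-1}Y_\ell$ at $r=1$ gives the condition $\mathrm j_{\ell-1}(\kappa)=0$, which reads $\cos\kappa=0$ for $\ell=0$. The largest eigenvalue is thus $4\pi^{-2}$, with a positive radial eigenfunction. The largest one with $\ell\geq1$ is $\pi^{-2}$.

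If $f\neq0$ is radial with zero mean, then $N_0f$ vanishes on $\partial\mathbb B$, so $N_0$ acts on $f$ as the inverse Dirichlet Laplacian. Since $f$ is not the Dirichlet ground state, $\langle f,N_0f\rangle<\pi^{-2}\|f\|_{L^2}^2$. Altogether,
\begin{equation}\label{eq:Newton}
\langle f,N_0f\rangle\leq\pi^{-2}\|f\|_{L^2}^2\qquad\text{if }\int_{\mathbb B}f=0,
\end{equation}
with equality exactly on the span of the functions $\mathrm j_1(\pi r)x_\alpha/r$, $\alpha=1,2,3$.

\section{Non-local delta interactions as limits of clusters}\label{sec:nonlocal}
To treat lossless and absorbing media at once, let $\T$ be either $\R$ or $\{t\in\C\mid\Im t\geq0\}$. All clusters in this section take values in $\T$.

\begin{definition}
An operator $K:\HH\to\HH'$ is \emph{realizable at} a compact set $Z$ if, for every open $U\supset Z$, it is a norm limit of operators $K_V$ with regular clusters $V$ in $U$. A real $g\in\HH'$ is a \emph{resonator at} $Z$ if $t\pr{g}$ is realizable at $Z$ for every $t\in\T$.
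\end{definition}

If $K$ is realizable at $Z$, then $Ku$ is supported in $Z$ and depends only on $u$ near $Z$. Both notions are covariant under translations and rotations, and real multiples of resonators are resonators. We say that sets $Z_n$ \emph{shrink to} $Z$ if every neighbourhood of $Z$ contains all but finitely many of them. In that case, a norm limit of operators realizable at $Z_n$ is realizable at $Z$. We will use this without further comment. In particular, it is enough to consider $t\neq0$.

We begin with the multiple scattering equations of Foldy \cite{Fo45}.

\begin{lemma}\label{lem:comp}
Let $K_0,\dots,K_m$ be realizable at pairwise disjoint sets $Z_0,\dots,Z_m$. Assume that the system
\begin{equation}\label{eq:Foldy}
J_j=K_j\Big(u+\sum_{l\neq j}\Gamma J_l\Big)\qquad(j=0,\dots,m)
\end{equation}
has only the trivial solution for $u=0$. Then it is uniquely solvable for every $u\in\HH$, and $u\mapsto\sum J_j$ is realizable at $\bigcup Z_j$.
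\end{lemma}
\begin{proof}
Take $\chi_j\in C_0^\infty(\R^3)$ with disjoint supports such that $\chi_j=1$ on an open set $U_j\supset Z_j$. In the $j$th equation, we may replace $\Gamma J_l$ by $\chi_j\Gamma\chi_lJ_l$. The operators $\chi_j\Gamma\chi_l:\HH'\to\HH$ are compact, because their kernels are smooth and compactly supported. By the Fredholm alternative, the system is boundedly invertible in $(\HH')^{m+1}$.

Now replace each $K_j$ by a sufficiently close $K_{V_j}$, where $V_j$ is a regular cluster in $U_j$. The system remains invertible, and its solution operator changes arbitrarily little. The new system is equivalent to $J=V(u+\Gamma J)$, where $V=\sum V_j$ and $J_j$ is the part of $J$ on $\supp V_j$. Hence $V$ is regular and $K_Vu=\sum J_j$.
\end{proof}

For interactions of finite rank, \eqref{eq:Foldy} reduces to a matrix equation, as in \cite{HT}. Suppose that $t\sum_\alpha\pr{g_{j\alpha}}$ is realizable at $Z_j$ for all $t\in\T$. Let $M$ be the matrix with the diagonal blocks $\tau_jI$, where $\bar\tau_j\in\T$, and with the entries $-(g_{j\alpha},\Gamma g_{l\alpha'})$ for $j\neq l$. If $M$ is invertible, then
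\begin{equation}\label{eq:Krein}
u\mapsto\sum (M^{-1})_{j\alpha,l\alpha'}\,(g_{l\alpha'},u)\,g_{j\alpha}\quad\text{is realizable at }\bigcup Z_j.
\end{equation}
To see this, take $K_j=\tau_j^{-1}\sum_\alpha\pr{g_{j\alpha}}$ in \eqref{eq:Foldy}. If some $\tau_j$ vanishes, replace it by a small real number and pass to the limit.

The next lemma shows that strongly coupled resonators can be tuned to act as a single one.

\begin{lemma}\label{lem:lock}
Let $g_0,\dots,g_m$ be resonators at pairwise disjoint sets $Z_j$, and put $g:=\sum g_j$. Let $L$ be the real symmetric matrix with zero row sums and the off-diagonal entries $-\gamma_{jl}$, where $\gamma_{jl}:=(g_j,\Gamma g_l)$. Assume that $L':=(L_{jl})_{j,l\geq1}$ is invertible, and that the entries of its inverse are bounded in modulus by $\varrho$. Then, for every $t\in\T\setminus\{0\}$, there is $K$ realizable at $\bigcup Z_j$ such that
\[
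\big\|K-t\pr{g}\big\|\leq\varrho\Big(\sum_j\|g_j\|\Big)^2.
\]
For $m=1$, one may take $\varrho=|\gamma_{01}|^{-1}$.
\end{lemma}
\begin{proof}
Let $R$ be $(L')^{-1}$ bordered by a zeroth row and column of zeros. Put $\mathbf 1:=(1,\dots,1)^T$ and $\mathbf e:=(1,0,\dots,0)^T$. Since $\mathbf 1^TL=0$, we have $LR=I-\mathbf e\mathbf 1^T$. Therefore, $M:=L+t^{-1}\mathbf e\mathbf e^T$ has the inverse $t\mathbf 1\mathbf 1^T+R$, and the claim follows from \eqref{eq:Krein}.
\end{proof}

Our basic element is a small ball close to its lowest resonance. For (A), this is the classical way to produce a point interaction \cite{AGHH}. For (M), it is the magnetic resonance of a dielectric particle, analysed in \cite{BBF17,ALZ23}. We give a proof, because we need arbitrary smooth incident fields.

\begin{lemma}\label{lem:ball}
Let $e_1,\dots,e_N$ be the standard basis of $\R^N$. Put $b_\alpha:=\curl(e_\alpha\delta_0)$ in the case (M) and $b_\alpha:=e_\alpha\delta_0$ otherwise. Then $t\sum_\alpha\pr{b_\alpha}$ is realizable at $\{0\}$ for every $t\in\T$.
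\end{lemma}
\begin{proof}
Let $\Gamma_a$ be the self-adjoint compression of $\Gamma$ to $L^2(a\mathbb B;\C^N)$. We claim that, for small $a$, it has an eigenvalue $\lambda_a\geq ca^2$ of multiplicity $N$, and that the rest of its spectrum lies below $\lambda_a-ca^2$. We also claim that there are real orthonormal eigenfunctions $\varphi_\alpha^a$ such that
\begin{equation}\label{eq:modes}
a^{-q/2}\varphi^a_\alpha\to m_0b_\alpha\quad\text{in }\HH'\text{ as }a\to0+,
\end{equation}
where $m_0\in\R\setminus\{0\}$, $q=5$ for (M), and $q=3$ otherwise.

Granting this, put $\sigma:=\lambda_a+m_0^2a^q/t$ and $V:=\sigma^{-1}1_{a\overline{\mathbb B}}$. For small $a$, this is a regular cluster with values in $\T$, and $K_V=(\sigma-\Gamma_a)^{-1}$. By \eqref{eq:modes}, the contribution of $\lambda_a$ to $K_V$ tends to $t\sum\pr{b_\alpha}$. The remainder has norm $\mathcal O(a^{-2})$ in $L^2(a\mathbb B)$. Since $\|u\|^2_{L^2(a\mathbb B)}\leq Ca^3\|u\|_\HH^2$, its norm from $\HH$ to $\HH'$ is $\mathcal O(a)$. It remains to prove the claims, for which we rescale $\Gamma_a$ unitarily to $\mathbb B$.

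In the case (A), $a^{-2}\Gamma_a\to N_0$ in norm, and the claims follow from Subsection \ref{sec:Newton}.

In the case (E), $a^{-2}\Gamma_a$ converges in norm to the compression $\mathcal N$ of the Fourier multiplier
\[
|\xi|^{-2}\big(I-(1-\beta^{-2})|\xi|^{-2}\xi\xi^T\big).
\]
By \eqref{eq:Newton}, $\mathcal N\leq\pi^{-2}$ on the fields with zero mean, which form a subspace of codimension three. On the fields $fp$, where $f$ is the top eigenfunction of $N_0$ and $p\in\C^3$, averaging over the directions of $\xi$ gives $\mathcal N\geq\frac23\cdot4\pi^{-2}$. By the min-max principle, for small $a$ the spectral subspace of $a^{-2}\Gamma_a$ above $2\pi^{-2}$ is three-dimensional and is separated from the rest of the spectrum by a fixed gap. The map $\varphi\mapsto\int\varphi$ is an isomorphism of this subspace onto $\C^3$, also in the limit $a=0$, and it commutes with rotations and with complex conjugation. By Schur's lemma, the subspace is an eigenspace, and the preimages of the $e_\alpha$ are real, orthogonal, and of equal length. Normalizing them gives \eqref{eq:modes}.

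In the case (M), let $P$ be the compression of $Q$ to $\mathbb B$. Its kernel $\mathcal K$ consists of the fields whose extension by zero is divergence-free, and $\mathcal K^\perp=\nabla H^1(\mathbb B)$. Every $w\in H^1(\mathbb B)$ with zero mean has an extension $\tilde w\in H^1(\R^3)$ with $\|\nabla\tilde w\|_{L^2}\leq C\|\nabla w\|_{L^2}$. Testing $Q(1_{\mathbb B}\nabla w)$ against $\nabla\tilde w$ shows that $P\geq c$ on $\mathcal K^\perp$. Expanding $\cos(ka|x|)$, we obtain
\[
\Gamma_a=-k^{-2}P+a^2\mathcal N+\mathcal O(a^4),
\]
where $\mathcal N$ is bounded, self-adjoint, and acts as $N_0$ on $\mathcal K$.

Let $\mathcal M\subset\mathcal K$ be the span of the fields $f(|x|)\,e_\alpha\times x$. It is invariant under $\Gamma_a$, which acts there on the radial factor $f$ only. By Subsection \ref{sec:Newton} and perturbation theory, the top eigenvalue on $\mathcal M$ is $\lambda_a=a^2(\pi^{-2}+o(1))$. It is threefold and isolated by a gap $ca^2$, and its radial factor converges to a multiple of the positive function $\mathrm j_1(\pi r)/r$. Taylor's formula gives
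\[
\int_{\mathbb B} f(|x|)(e_\alpha\times x)\cdot u(ax)\dd x=\frac a3\,e_\alpha\cdot\curl u(0)\int_{\mathbb B}f(|x|)|x|^2\dd x+\mathcal O(a^2)\|u\|_\HH,
\]
which proves \eqref{eq:modes}.

Finally, we bound $\Gamma_a$ on $\mathcal M^\perp$. Fields in $\mathcal K$ have zero mean, so \eqref{eq:Newton} applies to their components. Equality requires the form $\mathrm j_1(\pi r)Ax/r$ with a constant matrix $A$. The normal component vanishes at $r=1$ only if $A$ is antisymmetric, and then the field lies in $\mathcal M$. By compactness, $N_0\leq\lambda'$ on $\mathcal K\ominus\mathcal M$ for some $\lambda'\in(0,\pi^{-2})$. For a unit vector $J=J'+J''$ with $J'\in\mathcal K\ominus\mathcal M$ and $J''\in\mathcal K^\perp$, we conclude that
\[
\langle J,\Gamma_aJ\rangle\leq-c\|J''\|_{L^2}^2+a^2\big(\lambda'+C\|J''\|_{L^2}\big)+Ca^4\leq\lambda'a^2+\mathcal O(a^4).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:point}
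For every $y$ and $e$, both $d_{y,e}$ and $\partial_e^2d_{y,e}$ are resonators at $\{y\}$.
\end{lemma}
\begin{proof}
We may assume that $y=0$. Put $b:=\curl d_{0,e}$ in the case (M) and $b:=d_{0,e}$ otherwise.

First, we show that $b$ is a resonator. For (A), this is Lemma \ref{lem:ball}. For $N=3$, apply \eqref{eq:Krein} to two copies of the interaction from that lemma, placed at $0$ and $he$, with a common parameter $\tau$. By \eqref{eq:magn}, their coupling matrix is $\Gamma(he)$ or $k^2\Gamma(he)$. Denote its eigenvalues by $\gamma_\parallel$ and $\gamma_\perp$. Then $M$ has the eigenvalues $\tau\pm\gamma_\parallel$ and $\tau\pm\gamma_\perp$, with an orthonormal basis of eigenvectors. Choose $\tau=\gamma_\parallel+2/t$. The eigenvalue on $(e,e)/\sqrt2$ equals $2/t$, and the other five tend to infinity as $h\to0+$ by \eqref{eq:theta}. Thus the operator \eqref{eq:Krein} tends to $t\pr{b}$.

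Next, suppose that $g=\partial_e^nb$ is a resonator, where $n\in\{0,1\}$. Apply Lemma \ref{lem:lock} to $g_0=-g/h$ and $g_1=g(\cdot+he)/h$. The number $h^2|\gamma_{01}|$ is a fixed positive multiple of $\psi^{(2n)}(h)$, so the error in that lemma tends to zero by \eqref{eq:psi}. Since $g_0+g_1\to\partial_eg$, we find that $\partial_eb$ and then $\partial_e^2b$ are resonators. This settles the cases (E) and (A).

In the case (M), we still have to produce an electric dipole. Put $g:=\partial_e^2b$ and $\phi:=\Gamma g$. Near the origin,
\[
\phi=\phi_0+\mathcal O(|x|^{-2}),\qquad\phi_0:=\nabla\partial_e^2\Phi_0\times e,
\]
where $\phi_0$ is non-zero and homogeneous of degree $-4$. Choose a closed ball $D\not\ni0$ with $p:=\int_D\phi_0\neq0$. For small $h$, the cluster $h^{1/2}1_{hD}$ is regular. Its reactance operator $K_0$ is real and equals $h^{1/2}I+\mathcal O(h)$ in $L^2(hD)$. Solving \eqref{eq:Foldy} for $K_0$ and $\tau^{-1}\pr{g}$, we get the operator
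\[
K_0+\big(\tau-(K_0\phi,\phi)\big)^{-1}\pr{g+K_0\phi}.
\]
Take $\tau=(K_0\phi,\phi)+(th)^{-1}$, where the value $\tau=0$ is again reached by a limit. Then $K_0+t\pr{g_h}$ is realizable at $\{0\}\cup hD$, with $g_h:=h^{1/2}(g+K_0\phi)$. Since $\|\phi\|_{L^2(hD)}=\mathcal O(h^{-5/2})$, the Cauchy--Schwarz inequality gives
\[
\|h^{1/2}K_0\phi-h1_{hD}\phi_0\|_{L^1}=\mathcal O(h^{1/2}).
\]
Moreover, $h1_{hD}\phi_0=h^{-3}(1_D\phi_0)(\cdot/h)$. Hence $g_h\to p\delta_0$ in $\HH'$, while $K_0\to0$. So $p\delta_0$ is a resonator and, by rotation and scaling, so is every $d_{0,e}$. The previous paragraph with $b=d_{0,e}$ now applies and yields $\partial_e^2d_{0,e}$.
\end{proof}

So far, all interactions have been concentrated at one point. Non-locality enters in the following lemma.

\begin{lemma}\label{lem:wire}
If $y'=y+re$ with $0<r\leq r_0$, then $d_{y,e}+d_{y',e}$ is a resonator at the segment $[y,y']$.
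\end{lemma}
\begin{proof}
For $m\geq3$, put $h:=r/m$ and
\[
g_0:=d_{y,e},\qquad g_j:=h^{3/2}\partial_e^2d_{y+jhe,e}\quad(0<j<m),\qquad g_m:=d_{y',e}.
\]
These are resonators at distinct points, and $\sum_{0<j<m}\|g_j\|=\mathcal O(h^{1/2})$. Each coupling $\gamma_{jl}$ is the value of $\psi$, $h^{3/2}\psi''$, or $h^3\psi^{(4)}$ at $|j-l|h$. By \eqref{eq:psi}, all of them are positive. Furthermore, $\gamma_{j,j+1}\geq ch^{-2}$ for the inner links and $\gamma_{j,j+1}\geq ch^{-3/2}$ for the two outer ones. Consequently,
\[
\varrho:=\sum_{j=0}^{m-1}\gamma_{j,j+1}^{-1}=\mathcal O(h).
\]
For $x\in\R^{m+1}$ with $x_0=0$, the Cauchy--Schwarz inequality gives
\[
x^TLx=\sum_{j<l}\gamma_{jl}(x_j-x_l)^2\geq\sum_j\gamma_{j,j+1}(x_j-x_{j+1})^2\geq\varrho^{-1}\max_jx_j^2.
\]
Hence $L'$ is invertible. If $x$ is the $l$th column of its inverse, then $x^TLx=x_l$, and so $\max|x_j|\leq\varrho$. We apply Lemma \ref{lem:lock} and let $m\to\infty$.
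\end{proof}

\begin{theorem}\label{theo:finite}
Let $g_1,\dots,g_m\in\mathcal D_\Omega$ and $t_1,\dots,t_m\in\T$. Then $\sum t_j\pr{g_j}$ is a norm limit of operators $K_V$, where the $V$ are regular clusters in $\Omega$ with values in $\T$.
\end{theorem}
\begin{proof}
A finite union of points and closed segments in $\Omega$ will be called a \emph{skeleton}. If $Z$ and $Z'$ are skeletons, then $Z-Z'$ is a null set in $\R^3$. Thus $Z$ and $Z'+z$ are disjoint for almost every $z$. Call $g\in\mathcal D_\Omega$ \emph{good} if it is a resonator at some skeleton.

First, let $g$ and $g'$ be good, and suppose that their supports have exactly one common point, with the coefficients $p$ and $p'$ there. We claim that $g+g'$ is good. As $z\to0$,
\[
(g,\Gamma g'(\cdot-z))=|z|^{-\nu}\,p\cdot\Theta(|z|,z/|z|)p'+\mathcal O(1).
\]
The function $e\mapsto p\cdot\Theta(0,e)p'$ is not identically zero. This is clear for $N=1$. For $N=3$, it equals $\theta_\perp(0)\,p\cdot p'+(\theta_\parallel(0)-\theta_\perp(0))(p\cdot e)(p'\cdot e)$, which is not constant by \eqref{eq:theta}. We can therefore let $z\to0$ within a cone in such a way that the two skeletons are disjoint and the coupling tends to infinity in modulus. Lemma \ref{lem:lock} proves the claim.

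Next, we show that every non-zero $g\in\mathcal D_\Omega$ is good. Since $\Omega$ is connected, there is a polygonal path in $\Omega$ with sides not longer than $r_0$ whose vertices include $\supp g$. Start from a resonator $d_{y,e}$ at the first vertex and follow the path. Whenever the next vertex is new, add a small non-zero multiple of the resonator from Lemma \ref{lem:wire} for that side, so that no coefficient vanishes. This gives a good distribution whose support is the set of all vertices. Then correct its coefficients one vertex at a time, by adding resonators $q\delta_y$ from Lemma \ref{lem:point}. Each addition is covered by the previous paragraph, and the result is $g$.

Finally, we remove the interaction between different terms of the sum. We may assume that all $t_j$ and $g_j$ are non-zero and, after small translations, that the supports of the $g_j$ are pairwise disjoint. Put $\gamma_{jl}:=(g_j,\Gamma g_l)$. For the pairs $j<l$, choose distinct points $z_{jl}\in\Omega$ outside these supports. With $\eta_{jl}:=(|\gamma_{jl}|/\psi(h))^{1/2}$, add
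\[
\eta_{jl}\,d_{z_{jl},e}\ \text{ to }g_j\qquad\text{and}\qquad-\sgn(\gamma_{jl})\,\eta_{jl}\,d_{z_{jl}+he,e}\ \text{ to }g_l.
\]
The coupling of these two terms is exactly $-\gamma_{jl}$, and $\eta_{jl}\to0$ as $h\to0+$. Hence the modified distributions obey $g_j^h\to g_j$ and $(g_j^h,\Gamma g_l^h)\to0$ for $j\neq l$. They are good, and sufficiently small translations make their skeletons disjoint without affecting these limits. We use \eqref{eq:Krein} with $\tau_j=1/t_j$. Since $M^{-1}\to\operatorname{diag}(t_1,\dots,t_m)$, the proof is complete.
\end{proof}

\section{Approximation of general media}\label{sec:approx}
Let $T$ be an operator from smooth fields to distributions, given by a compactly supported distribution kernel on $\R^3\times\R^3$. Up to a positive factor, the power that it absorbs from an incident field $u$ is
\[
\mathcal P_T(u):=\Im(Tu,\bar u)-(Tu,S\overline{Tu}).
\]
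We say that $T$ is \emph{admissible} if
\begin{enumerate}[(i)]
\item its kernel is supported in $\overline\Omega\times\overline\Omega$,
\item it is reciprocal, i.e., $(Tu,v)=(Tv,u)$ for all smooth $u,v$,
\item it is passive, i.e., $\mathcal P_T(u)\geq0$ for all smooth $u$.
\end{enumerate}
It is \emph{lossless} if $\mathcal P_T=0$. For a cluster $V$ in $\Omega$ and $J=T_Vu$, we have
\begin{equation}\label{eq:power}
\mathcal P_{T_V}(u)=\Im(J,\overline{u+GJ})=\int\Im V\,|u+GJ|^2.
\end{equation}
Thus $T_V$ is admissible, and it is lossless if $V$ is.

The solution operator $\mathcal G=G+GTG$ determines $T$, because $T=\LL\mathcal G\LL-\LL$ on test functions. In particular, the solutions of \eqref{eq:main} with $V=V_n$ converge as distributions for all $f\in C_0^\infty$ if and only if $(T_{V_n}u,v)$ converges for all smooth $u,v$. The following theorem therefore describes all macroscopic limits.

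\begin{theorem}\label{theo:main}
In each of the cases \textup{(M)}, \textup{(E)}, and \textup{(A)}, the following statements are equivalent.
\begin{enumerate}[(a)]
\item $T$ is admissible.
\item There are clusters $V_n$ in $\Omega$ such that $(T_{V_n}u,v)\to(Tu,v)$ for all smooth $u,v$.
\item There are clusters $V_n$ in $\Omega$ and $s\geq5$ such that $\|T_{V_n}-T\|_{H^s\to H^{-s}}\to0$.
\end{enumerate}
The clusters can be chosen lossless if and only if $T$ is lossless.
\end{theorem}
\begin{proof}
Clearly, (c) implies (b). Under (b), the properties (i) and (ii) pass to the limit. The currents $J_n=T_{V_n}u$ converge as distributions and have a common compact support. So $S\bar J_n$ converges in $C^\infty$, and $\mathcal P_{T_{V_n}}(u)\to\mathcal P_T(u)$ by the Banach--Steinhaus theorem. This gives (a), and it shows that limits of lossless clusters are lossless.

Now assume (a). Let $\T=\R$ if $T$ is lossless, and let $\T$ be the closed upper half-plane otherwise. The kernel of $T$ has a finite order $n_0$. Take $s\geq\max\{5,n_0+2\}$ so large that $T:\HH\to\HH'$ is compact. Let $\mathcal E\subset\HH'$ be the closed complex span of $\mathcal D_\Omega$. If $v\in\HH$ annihilates $\mathcal E$, then $v=0$ in $\Omega$, and so its derivatives up to the order $n_0$ vanish on $\overline\Omega$. Such a function is annihilated by every distribution of order at most $n_0$ supported in $\overline\Omega$, see \cite[Thm. 2.3.3]{Ho}. By the Hahn--Banach theorem, the range of $T$ lies in $\mathcal E$.

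First, we pass to a reactance operator. After inserting a real cut-off equal to one near $\overline\Omega$ on both sides, we regard $S$ as a bounded operator from $\HH'$ to $\HH$. Since $ST$ is compact,
\begin{equation}\label{eq:Keta}
K:=T\big(I+(i-\eta)ST\big)^{-1}
\end{equation}
exists for all sufficiently small $\eta>0$. It is compact and symmetric, and its range lies in $\mathcal E$. For $u=v+(i-\eta)STv$, we have $Ku=Tv$ and
\begin{equation}\label{eq:ImK}
\Im(Ku,\bar u)=\mathcal P_T(v).
\end{equation}
Moreover, $I-iSK=(I-\eta ST)(I+(i-\eta)ST)^{-1}$ is invertible for small $\eta$, and
\begin{equation}\label{eq:back}
K(I-iSK)^{-1}=T(I-\eta ST)^{-1}\to T\qquad(\eta\to0+).
\end{equation}

Next, we fix $\eta$ and approximate $K$. Choose increasing finite subsets of $\mathcal D_\Omega$ whose union is total in $\mathcal E$, and let $\Pi_n$ be the orthogonal projections in $\HH'$ on their spans. They commute with complex conjugation. By compactness, $\Pi_nK\to K$ in norm. Taking transposes gives $K\Pi_n^T\to K$, and hence $\Pi_nK\Pi_n^T\to K$. In a real basis $(h_j)$ of the range of $\Pi_n$,
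\[
\Pi_nK\Pi_n^Tu=\sum_{j,l}\kappa_{jl}(h_l,u)h_j
\]
with a complex symmetric matrix $\kappa$. By \eqref{eq:ImK}, $\Im\kappa\geq0$, and $\Im\kappa=0$ in the lossless case. Diagonalizing $\Re\kappa$ and $\Im\kappa$ separately, we bring this operator to the form treated in Theorem \ref{theo:finite}. Therefore, there are regular clusters $V_n$ in $\Omega$ with values in $\T$ such that $K_{V_n}\to K$.

For large $n$, the operator $I-iSK_{V_n}$ is invertible, and \eqref{eq:TK} yields
\[
T_{V_n}=K_{V_n}(I-iSK_{V_n})^{-1}\to K(I-iSK)^{-1}.
\]
Together with \eqref{eq:back}, this proves (c).
\end{proof}

\begin{example}\label{ex:bulk}
Let $W$ be any bounded operator in $L^2(\Omega;\C^N)$ such that $(Wu,v)=(Wv,u)$, $\Im(Wu,\bar u)\geq0$, and $I-WG$ is invertible. The response of the equation $(\LL-W)u=f$ is $T=(I-WG)^{-1}W$, and it is admissible by the computation \eqref{eq:power}. Hence this equation is a limit of the equations \eqref{eq:main}, although $W$ may be anisotropic, indefinite, and non-local.
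\end{example}

\begin{example}
For a real distribution $g$ supported in $\overline\Omega$ and $\tau\in\R\setminus\{0\}$, the operator $T=(\tau-i(g,Sg))^{-1}\pr{g}$ is admissible and lossless. With $g=F\delta_\Sigma$, we obtain the analogues of the non-local $\delta$-shell interactions of \cite{HT} as limits of lossless local media.
\end{example}

In Theorem \ref{theo:main}, the macroscopic field is a local average of the microscopic one. Another point of view, proposed in \cite{MW07} and mentioned in \cite{MS08}, is to observe the field itself outside a hidden part of the body. For the media of Example \ref{ex:bulk}, a single sequence works in both senses.

\begin{theorem}\label{theo:hidden}
Let $T$ be admissible and given by a bounded operator in $L^2(\Omega;\C^N)$, and let $B\supset\overline\Omega$ be a ball. Then the clusters in Theorem \ref{theo:main}\,(c) can be chosen so that, in addition,
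\[
\|G(T_{V_n}-T)\|_{\HH\to L^2(B\setminus A_n)}\to0
\]
for some measurable sets $A_n$ whose volumes tend to zero.
\end{theorem}
\begin{proof}
All fields below are functions outside a closed null set. Let $[K]$ be the infimum of those $\varepsilon>0$ for which $\|K\|\leq\varepsilon$ and $\|GK\|_{\HH\to L^2(B\setminus A)}\leq\varepsilon$ with some set $A$ of volume at most $\varepsilon$. This quantity is subadditive, so successive approximations can be combined. There are two situations in which $[K_n]\to0$. The first is that $K_n\to0$ in norm from $\HH$ to $L^2(\Omega)$. The second is that $\|K_n\|\to0$ and the ranges of $K_n$ are supported in sets that shrink to a compact null set; here we use the smoothness of the kernel of $G$ off the diagonal.

The second situation covers the approximation of an operator realizable at a skeleton. It also covers the modifications in the last paragraph of the proof of Theorem \ref{theo:finite}. Hence that theorem holds with respect to $[\,\cdot\,]$.

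Let $X$ be the real vector space of those $g$ for which there are $g_n\in\mathcal D_\Omega$ such that $g_n\to g$ in $\HH'$ and $Gg_n\to Gg$ in measure on $B$. It is closed under this convergence. By Riemann sums, it contains the line currents $\ell_y:=h^{-1}\int_0^hd_{y+re,e}\dd r$ supported in $\Omega$. We have $G\ell_y\in L^1(B)$, with continuous dependence on $y$. In the case (M), this holds because $\dv\ell_y=h^{-1}(\delta_y-\delta_{y+he})$. Using Riemann sums once more, we get $\int f(y)\ell_y\dd y\in X$ for real $f\in C_0^\infty(\Omega)$ and small $h$. Letting $h\to0+$, we conclude that $C_0^\infty(\Omega;\R^N)\subset X$. So Theorem \ref{theo:finite} holds with respect to $[\,\cdot\,]$ also for $g_j\in C_0^\infty(\Omega;\R^N)$.

The operator \eqref{eq:Keta} is now bounded in $L^2(\Omega;\C^N)$ for small $\eta$. Let $\Pi_n$ be $L^2$-orthogonal projections on finite spans of real test functions in $\Omega$, tending strongly to the identity. The restriction map $\HH\to L^2(\Omega)$ is compact, and so $\Pi_nK\Pi_n\to K$ in norm from $\HH$ to $L^2(\Omega)$. Diagonalizing as before, we find clusters with $[K_{V_n}-K]\to0$. Put $R:=(I-iSK)^{-1}$ and $R_n:=(I-iSK_{V_n})^{-1}$. Then $R_n\to R$ in norm, and
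\[
T_{V_n}-KR=(K_{V_n}-K)R_n+K(R_n-R)
\]
shows that $[T_{V_n}-KR]\to0$. Finally, \eqref{eq:back} holds in norm from $\HH$ to $L^2(\Omega)$.
\end{proof}

We conclude with scattering matrices. For $a\in L^2(\mu)$, let $\mathcal Fa(x):=\int\ee^{i\xi\cdot x}\dd\mu(\xi)\,a(\xi)$ be the corresponding superposition of plane waves, and define the conjugation $(\mathcal Ca)(\xi):=\overline{a(-\xi)}$. The scattering matrix of a cluster $V$ is the operator
\[
\mathcal S_Va:=a+2i\,\widehat{T_V\mathcal Fa}
\]
in $L^2(\mu)$. Note that $SJ=\mathcal F\hat J$, $(J,\overline{\mathcal Fa})=\langle a,\hat J\rangle_{L^2(\mu)}$, and $\mathcal{FC}a=\overline{\mathcal Fa}$.

\begin{theorem}\label{theo:scat}
The norm closure of $\{\mathcal S_V\mid V\text{ is a cluster in }\Omega\}$ consists of all contractions $\mathcal S$ in $L^2(\mu)$ such that $\mathcal S-I$ is compact and $\mathcal{CSC}=\mathcal S^*$. For lossless clusters, the closure consists of all unitary operators with these two properties.
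\end{theorem}
\begin{proof}
The conditions are preserved by norm limits. They hold for $\mathcal S_V$, because $\mathcal F$ is compact into $L^2(\Omega)$, $T_V$ is symmetric, and $\|a\|_{L^2(\mu)}^2-\|\mathcal S_Va\|_{L^2(\mu)}^2=4\mathcal P_{T_V}(\mathcal Fa)$.

Conversely, put $Y:=(\mathcal S-I)/(2i)$. Then $Y$ is compact, $\mathcal CY\mathcal C=Y^*$, and $\Im Y\geq Y^*Y$, with equality if $\mathcal S$ is unitary. For small $\eta>0$, define $A:=Y(I+(i-\eta)Y)^{-1}$. As in \eqref{eq:ImK} and \eqref{eq:back}, $A$ is compact, $\mathcal CA\mathcal C=A^*$, $\Im A\geq0$ with equality in the unitary case, and $A(I-iA)^{-1}\to Y$ as $\eta\to0+$.

The vectors $\hat g$ with $g\in\mathcal D_\Omega$ are fixed by $\mathcal C$. They are total in $L^2(\mu)$: if $a$ is orthogonal to all of them, then the analytic function $\mathcal Fa$ vanishes in $\Omega$, and so $a=0$. Compressing $A$ to finite spans of these vectors and diagonalizing as above, we approximate it in norm by sums $\sum t_j\langle\hat g_j,\cdot\rangle\hat g_j$. Here $\Im t_j\geq0$, and the $t_j$ are real in the unitary case. By Theorem \ref{theo:finite}, $A$ is then a norm limit of the operators $A_V:a\mapsto\widehat{K_V\mathcal Fa}$, with lossless $V$ in the unitary case. For $J=T_V\mathcal Fa$, \eqref{eq:TK} gives $\hat J=A_V(a+i\hat J)$. Therefore,
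\[
\mathcal S_V=I+2iA_V(I-iA_V)^{-1}\to I+2iA(I-iA)^{-1},
\]
and it remains to let $\eta\to0+$.
\end{proof}

\begin{remark}
The proof that (b) implies (a) uses only the admissibility of the approximating operators. Hence no further limits arise if one allows other reciprocal passive constituents, for instance anisotropic, magnetic, or metallic ones. On the other hand, our results concern a single frequency and use unbounded contrasts. They give no bound on the number of balls, on the bandwidth, or on the fields inside the hidden sets. The broader question of \cite{MS08}, in which the frequency is not fixed, is not addressed here.
\end{remark}

\end{document}
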